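# A Hilbert space proof of the central limit theorem for random Cremona transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dang–Tiozzo central limit theorem for the degree and dynamical degree of a random product of plane Cremona transformations. We assume only a second moment for log deg. The proof writes log deg as the squared norm of a Hilbert space cocycle and expands the square. The cross terms decay exponentially, and the theorem reduces to the classical martingale central limit theorem. In one elementary case, the original assertion about the dynamical degree is false. We give a counterexample and determine the correct behaviour.

## 1. Introduction

For $g\in\operatorname{Bir}(\mathbb P^2_{\mathbb C})$ put
$$D(g)=\log\deg g,\qquad \tau(g)=\log\lambda_1(g)=\lim_{n\to\infty} D(g^n)/n .$$
The function $D$ is subadditive, so $0\le\tau\le D$. If $\tau(g)>0$, then $g$ is called *loxodromic*. It then translates along an axis in the Picard–Manin hyperbolic space, and we call the two ends of this axis the *endpoints* of $g$.

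Let $\mu$ be a countably supported probability measure on $\operatorname{Bir}(\mathbb P^2)$, and let $\Gamma$ be the **group** generated by its support. Let $(g_i)_{i\in\mathbb Z}$ be independent with law $\mu$, and put $f_n=g_1\cdots g_n$. We write $Z$ for a standard normal variable and $\Rightarrow$ for convergence in law.

**Theorem.** *Assume $\int D^2\,d\mu<\infty$. The group $\Gamma$ is of one of the four types below. There are $\ell,\sigma\ge0$ such that*
$$\frac{D(f_n)-n\ell}{\sqrt n}\qquad\text{and}\qquad\frac{\tau(f_n)-n\ell}{\sqrt n}$$
*behave as follows.*

**(a)** *$\Gamma$ contains two loxodromic elements with no common endpoint. Then $\ell>0$ and both sequences converge in law to $\sigma Z$. Moreover, $\sigma=0$ if and only if $\tau(w)=n\ell$ for all $n\geq 1$ and all $w\in\operatorname{supp}\mu^{*n}$.*

**(b)** *$\Gamma$ contains no loxodromic element. Then $\ell=0$ and both sequences tend to $0$ in probability.*

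**(c)** *$\Gamma$ contains a loxodromic element and fixes each of its endpoints. Then either $\ell>0$ and both sequences converge in law to $\sigma Z$, or $\ell=0<\sigma$ and both converge in law to $\sigma|Z|$.*

**(d)** *$\Gamma$ contains a loxodromic element and preserves its axis, and $g_1$ exchanges the endpoints with probability $q>0$. Then $\ell=0<\sigma$ and $D(f_n)/\sqrt n\Rightarrow\sigma|Z|$. Furthermore:*

- *if $q<1$, then $\tau(f_n)/\sqrt n\Rightarrow\sigma B|Z|$, where $B$ is uniform on $\{0,1\}$ and independent of $Z$;*
- *if $q=1$, then $\tau(f_n)=0$ for odd $n$, and $\tau(f_n)/\sqrt n\Rightarrow\sigma|Z|$ along even $n$.*

### Relation to the theorem of Dang and Tiozzo

Theorem A of [DT] assumes the stronger condition $\int\sqrt{\deg}\,d\mu<\infty$. It asserts:

1. a Gaussian (possibly degenerate) or folded Gaussian limit for the first sequence;
2. the same for the second sequence;
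3. that $\sigma>0$ if the semigroup generated by $\operatorname{supp}\mu$ is non-elementary, unless the values of $\tau$ on it lie in $r\mathbb N$ for some $r$.

A non-elementary semigroup generates a group of type (a). So our theorem contains assertions 1 and 3 in full, and assertion 2 in cases (a)–(c). **In case (d), assertion 2 is false**, as the following example shows directly.

**Example.** Let $\mu$ be uniform on the involutions $s(x,y)=(y,x)$ and $t(x,y)=(y^2-x,y)$. Every word of odd length is an involution, so $\tau(f_{2n+1})=0$. The product $h=st=(y,y^2-x)$ is a Hénon map, with $\deg h^k=2^{|k|}$. We have $f_{2n}=h^{S_n}$, where $S_n$ has independent steps $1,0,-1$ with probabilities $\frac14,\frac12,\frac14$. Hence $\tau(f_{2n})/\sqrt{2n}\Rightarrow\frac12(\log2)|Z|$. No choice of $\ell$ makes the second sequence converge in law.

The discussion of lineal semigroups in [DT] allows the endpoints to be exchanged, but its computation assumes that they are fixed.

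### Previous proofs

In the non-elementary case, [DT] uses the horofunction boundary, the boundary theory of Maher–Tiozzo [MT], and the cocycle central limit theorem of Benoist–Quint and Horbez [BQ, Ho]. In the elementary case it uses the classification of isometry semigroups, a lemma of Urech [Ur, Lemma 7.3] excluding focal groups, and intersection-theoretic estimates.

The most direct alternative I know for the non-elementary case is due to Choi [Ch]. He proves both limit theorems, and positivity of the variance for non-arithmetic measures, on any Gromov hyperbolic space under a second moment assumption. His proof uses Gouëzel's pivotal times [Gou] to obtain deviation inequalities, and then applies the dyadic summation method of Mathieu–Sisto [MS].

### What is new

The main contribution is the proof of (a) in §§2–4. It uses no stationary measures, boundary convergence of the walk, large deviations or pivotal times. One $L^2$ estimate, Proposition 3, yields the existence and positivity of the drift, both limit laws, and the criterion for $\sigma=0$. The argument exploits the geometry of real hyperbolic space and does not recover Choi's theorem for general hyperbolic spaces.

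The remaining cases are also proved directly, without quoting the classification of isometry groups or Urech's lemma. Compared with [DT], the statement has a weaker moment hypothesis and corrects case (d).

Several ingredients are borrowed.

- The Hilbert space embedding is due to Faraut–Harzallah [FH].
- Erschler–Ozawa [EO] used harmonic cocycles and tensor squares to study the law of large numbers for the squared norm of a cocycle.
- Bounding an operator norm through a dense set of matrix coefficients is a device of Cowling–Haagerup–Howe [CHH].
- Martingale approximation goes back to Gordin [Gor].
- Lemma 2 and inequality (11) are versions of standard facts of hyperbolic geometry [CDP]. We include their proofs.

### Standard facts used

Besides basic spectral theory and Hilbert's basis theorem, we use three facts.

**(F1) The Picard–Manin action** [Ca, BC]. There is a real Hilbert space $K$ such that $\operatorname{Bir}(\mathbb P^2)$ acts linearly on $\mathbb Ro\oplus K$, preserving the form $(so+u)\cdot(to+v)=st-\langle u,v\rangle$ and the hyperbolic space
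$$\mathbb H=\{x: x\cdot x=1,\ x\cdot o>0\},\qquad \cosh d(x,y)=x\cdot y,$$
and such that $\deg g=o\cdot go$. In particular, $D(g^{-1})=D(g)$ and $|D(g)-d(o,go)|\le\log2$, so $\tau$ is the translation length.

For $x\in\mathbb H$ write $x=(x\cdot o)(o+u_x)$. The map $x\mapsto u_x$ identifies $\mathbb H$ with the open unit ball of $K$ (the Klein model). The boundary of $\mathbb H$ is the unit sphere.

**(F2) Loxodromic isometries** (see [Ca, BC]). A loxodromic isometry $f$ translates along a geodesic line. Its two endpoints $f^\pm$ are its only fixed points on the boundary, and $u_{f^{\pm n}o}\to f^\pm$ in norm. Two geodesic rays have the same endpoint exactly when they stay at bounded distance. Hence an isometry $g$ fixes $f^+$ if and only if $d(gf^no,f^no)$ is bounded for $n\ge0$.

**(F3) The martingale central limit theorem** [Bi]. If $(Y_j)$ is a stationary ergodic sequence of square-integrable martingale differences, then $n^{-1/2}\sum_{j=1}^nY_j\Rightarrow\|Y_1\|_2\,Z$.

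Throughout, $\|\cdot\|_2$ is the $L^2$ norm of a random variable or random vector, and $\delta=\log 2$.

## 2. The logarithm of the degree is a squared norm

For $x\in\mathbb H$ define
$$\Phi(x)=\Big(\frac{u_x^{\otimes k}}{\sqrt{2k}}\Big)_{k\ge1}\in\bigoplus_{k\ge1}K^{\otimes k}.$$
The power series of the logarithm gives
$$2\langle\Phi(x),\Phi(y)\rangle=-\log\big(1-\langle u_x,u_y\rangle\big)=\log\frac{(x\cdot o)(y\cdot o)}{x\cdot y}.\tag{1}$$
Thus $\Phi(o)=0$ and $\|\Phi(x)-\Phi(y)\|^2=\log(x\cdot y)$, which is invariant under the group.

Let $\mathcal E$ be the closed span of $\Phi(\mathbb H)$. By polarization, the rule $\pi(g)\Phi(x)=\Phi(gx)-\Phi(go)$ preserves inner products. It therefore defines an orthogonal representation $\pi$ on $\mathcal E$. The map $b(g)=\Phi(go)$ satisfies
$$b(gh)=b(g)+\pi(g)b(h),\qquad \|b(g)\|^2=D(g).$$
The first identity says that $b$ is a *cocycle*.

We will use the following identity twice:
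$$2(1-\langle u,w\rangle)=\|u-w\|^2+(1-\|u\|^2)+(1-\|w\|^2).\tag{2}$$

**Lemma 1.** *For each $x\in\mathbb H$ there is $C_x$ such that $|\langle\Phi(x),\pi(g)\Phi(x)\rangle|\le C_x(\deg g)^{-1/2}$ for all $g$.*

*Proof.* By (1), twice this inner product equals $\log(1-\langle u_x,u_{go}\rangle)-\log(1-\langle u_x,u_{gx}\rangle)$. Its absolute value is at most $\|u_{gx}-u_{go}\|/(1-\|u_x\|)$. By (2) and (1),
$$\|u_{gx}-u_{go}\|^2\le 2(1-\langle u_{gx},u_{go}\rangle)=\frac{2\,(x\cdot o)}{(gx\cdot o)\deg g}\le\frac{2\,(x\cdot o)}{\deg g}.\qquad\square$$

Define the Gromov product
$$(f|h)=\langle b(f),b(h)\rangle=\tfrac12\big(D(f)+D(h)-D(f^{-1}h)\big)\ge0 .$$
For $u,v,w$ in the unit ball, (2) gives $1-\langle u,w\rangle\le2(1-\langle u,v\rangle)+2(1-\langle v,w\rangle)$. By (1), it follows that
$$(f|h)\ge\min\{(f|g),(g|h)\}-\delta.\tag{3}$$

**Lemma 2.** *Let $\kappa\ge0$. Suppose that $(h_i^{-1}|h_{i+1})\le\kappa$ for $1\le i<n$ and $D(h_i)>2\kappa+2\delta$ for $1\le i\le n$. Then*
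$$D(h_1\cdots h_n)\ge\sum_{i=1}^n\big(D(h_i)-2\kappa-2\delta\big).$$

*Proof.* Put $w_i=h_1\cdots h_i$ and $w_0=1$. Since $D(w_i)=D(w_{i-1})+D(h_i)-2(w_{i-1}^{-1}|h_i)$, it suffices to show that $(w_{i-1}^{-1}|h_i)\le\kappa+\delta$. This is clear for $i=1$. If it holds for some $i<n$, then
$$(h_i^{-1}|w_i^{-1})=D(h_i)-(w_{i-1}^{-1}|h_i)>\kappa+\delta .$$
But (3) gives $\min\{(h_i^{-1}|w_i^{-1}),(w_i^{-1}|h_{i+1})\}\le\kappa+\delta$. So it holds for $i+1$. $\square$

Put $\kappa(f,h)=\max\{(f^{-1}|h),(h^{-1}|f)\}$. Applying Lemma 2 to $f,h,f,h,\dots$ gives
$$\min\{D(f),D(h)\}>2\kappa(f,h)+2\delta\ \Longrightarrow\ \tau(fh)\ge D(f)+D(h)-4\kappa(f,h)-4\delta>0.\tag{4}$$

## 3. The key estimate

**Proposition 3.** *In case (a) there are $C>0$ and $0<\rho<1$ such that*
$$\big\|\langle v,\pi(f_n)w\rangle\big\|_2\le C\rho^n\|v\|\,\|w\|\qquad(v,w\in\mathcal E,\ n\ge0).\tag{5}$$

*Proof.* Let $\Pi=\pi\otimes\pi$, acting on the complexification of $\mathcal E\otimes\mathcal E$, and let $T=\sum_g\mu(g)\Pi(g)$. Then $\|T\|\le1$ and
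$$\mathbb E\big[\langle v,\pi(f_n)w\rangle^2\big]=\langle v\otimes v,\,T^n(w\otimes w)\rangle .$$
It suffices to show that $T$ has spectral radius less than $1$.

*Step 1: a free subgroup.* Let $\alpha,\beta\in\Gamma$ be loxodromic with no common endpoint, and let $S=\{\alpha^{\pm N},\beta^{\pm N}\}$. As $N\to\infty$, we have $D(s)\to\infty$ for $s\in S$. By (1) and (F2), the products $(s|t)$ for distinct $s,t\in S$ stay bounded. By Lemma 2 we can therefore fix $N$ so that every reduced word of length $m$ in $S$ has degree at least $2^m$.

Let $W_n$ be a product of $n$ independent uniform letters from $S$. Given the preceding letters, each new letter increases the reduced length by one with probability at least $3/4$, and otherwise decreases it by one. Hence
$$\mathbb E\,[1/\deg W_n]\le\big(\tfrac34\cdot\tfrac12+\tfrac14\cdot2\big)^n=(7/8)^n .$$

*Step 2: a norm bound.* Let $(z_s)_{s\in S}$ be any complex numbers of modulus one with $z_{s^{-1}}=\bar z_s$. The operator $A=\frac14\sum_{s\in S}\bar z_s\Pi(s)$ is self-adjoint. For $\xi=\Phi(x)\otimes\Phi(y)$, Lemma 1 and Step 1 give
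$$\langle A^{2n}\xi,\xi\rangle\le\mathbb E\,|\langle\Pi(W_{2n})\xi,\xi\rangle|\le C_xC_y(7/8)^{2n}.$$
So the spectral projection of $A$ for the set $\{|t|>7/8\}$ kills $\xi$. These vectors $\xi$ span a dense subspace, so $\|A\|\le7/8$.

*Step 3: conclusion.* Suppose that $T$ has a spectral value $z$ with $|z|=1$. It lies on the boundary of the spectrum, so there are unit vectors $\xi_k$ with $T\xi_k-z\xi_k\to0$. Then
$$\sum_g\mu(g)\|\Pi(g)\xi_k-z\xi_k\|^2=2-2\operatorname{Re}\langle T\xi_k,z\xi_k\rangle\longrightarrow0 .$$
Thus $\Pi(g)\xi_k-z\xi_k\to0$ for every $g\in\operatorname{supp}\mu$. Taking products and inverses, each $g\in\Gamma$ has a unique scalar $z_g$, of modulus one, with $\Pi(g)\xi_k-z_g\xi_k\to0$. These scalars satisfy $z_{g^{-1}}=\bar z_g$. Using them in Step 2 gives $A\xi_k-\xi_k\to0$, which contradicts $\|A\|\le7/8$. $\square$

By conditioning, (5) also holds for random vectors $v,w$ such that $v,w,f_n$ are independent, with $\|v\|_2\|w\|_2$ on the right.

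## 4. Proof in case (a)

### Centering the cocycle

Let $Q=\mathbb E\,\pi(g_1)$. Then $Q^n=\mathbb E\,\pi(f_n)$, so $\|Q^n\|\le C\rho^n$ by (5), and $I-Q$ is invertible. Define
$$p=(I-Q)^{-1}\,\mathbb E\,b(g_1),\qquad c(g)=b(g)+\pi(g)p-p,\qquad \ell=\mathbb E\,\|c(g_1)\|^2 .$$
Then $c$ is a cocycle, $\mathbb E\,c(g_1)=0$, and
$$\big|\,\|c(g)\|-\sqrt{D(g)}\,\big|\le2\|p\|.\tag{6}$$
In particular, $\|c(g_1)\|^2\in L^2$. If $\ell$ were $0$, then $c$ would vanish on $\operatorname{supp}\mu$, hence on $\Gamma$, and $D$ would be bounded on $\Gamma$. So $\ell>0$.

### The degree

The cocycle identity gives
$$c(f_n)=\sum_{j=1}^n\pi(f_{j-1})c(g_j).\tag{7}$$
Expanding the square, we get
$$\|c(f_n)\|^2=\sum_{j=1}^n\|c(g_j)\|^2+\sum_{1\le i<j\le n}X_{ij},$$
where, for any integers $i<j$,
$$X_{ij}=2\big\langle\pi(g_i)^{-1}c(g_i),\ \pi(g_{i+1}\cdots g_{j-1})\,c(g_j)\big\rangle .$$
By (5), $\|X_{ij}\|_2\le2C\ell\rho^{j-i-1}$. Hence the series
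$$Y_j=\|c(g_j)\|^2-\ell+\sum_{i=-\infty}^{j-1}X_{ij}$$
converges in $L^2$. The sequence $(Y_j)$ is stationary and ergodic, since it is a fixed function of the shifts of an i.i.d. sequence. Since $\mathbb E\,c(g_j)=0$, we have $\mathbb E[Y_j\mid g_i,\ i<j]=0$. Moreover,
$$\|c(f_n)\|^2-n\ell=\sum_{j=1}^nY_j-\sum_{i\le0<j\le n}X_{ij},\tag{8}$$
and the last sum has $L^2$ norm at most $2C\ell/(1-\rho)^2$.

To return from $c$ to $b$, write
$$D(f_n)-\|c(f_n)\|^2=2\langle p,c(f_n)\rangle-2\langle c(f_n),\pi(f_n)p\rangle+\|p-\pi(f_n)p\|^2 .$$
The last term is at most $4\|p\|^2$. By (7), the two inner products are the sums over $1\le j\le n$ of
$$\langle p,\pi(f_{j-1})c(g_j)\rangle\qquad\text{and}\qquad\langle\pi(g_j)^{-1}c(g_j),\pi(g_{j+1}\cdots g_n)p\rangle .$$
By (5), these terms have $L^2$ norms $O(\rho^j)$ and $O(\rho^{n-j})$. We conclude that
$$D(f_n)=n\ell+\sum_{j=1}^nY_j+R_n,\qquad\sup_n\|R_n\|_2<\infty.\tag{9}$$
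By (F3), $(D(f_n)-n\ell)/\sqrt n\Rightarrow\sigma Z$ with $\sigma=\|Y_1\|_2$.

### The dynamical degree

Write $f_n=fh$, with $f=g_1\cdots g_m$ and $h=g_{m+1}\cdots g_n$. Apply (9) to each term of
$$2(f^{-1}|h)=D(f)+D(h)-D(fh),$$
shifting the indices by $m$ for $h$. The drift terms and the $Y_j$ cancel, so $(f^{-1}|h)$ is bounded in $L^2$, uniformly in $m$ and $n$. The same holds for $(h^{-1}|f)$, because $(h,f)$ has the law of the splitting of $f_n$ at time $n-m$. Thus $\kappa(f,h)$ is bounded in $L^2$.

Take $m=\lfloor n/2\rfloor$. Since $\ell>0$, both $D(f)$ and $D(h)$ tend to infinity in probability. By (4), with probability tending to one,
$$0\le D(f_n)-\tau(f_n)\le4\kappa(f,h)+4\delta .$$
Hence $(\tau(f_n)-n\ell)/\sqrt n\Rightarrow\sigma Z$ as well.

### The variance

Suppose that $\sigma=0$. Then every $Y_j$ vanishes almost surely, and (7) and (8) give
$$\|c(f_n)\|^2-n\ell=-2\sum_{i\le0}\big\langle\pi(g_i)^{-1}c(g_i),\ \pi(g_{i+1}\cdots g_0)\,c(f_n)\big\rangle.\tag{10}$$
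Let $w\in\operatorname{supp}\mu^{*n}$. The event $\{f_n=w\}$ has positive probability and is independent of $(g_i)_{i\le0}$. Condition on it and take $L^2$ norms in (10). By (5),
$$\big|\,\|c(w)\|^2-n\ell\,\big|\le C'\|c(w)\|,\qquad C'=\frac{2C\sqrt\ell}{1-\rho}.$$
Dividing by $\|c(w)\|+\sqrt{n\ell}$ and using (6), we obtain
$$\big|\sqrt{D(w)}-\sqrt{n\ell}\,\big|\le C'+2\|p\| .$$
Apply this to $w^k\in\operatorname{supp}\mu^{*kn}$, divide by $\sqrt k$, and let $k\to\infty$. This gives $\tau(w)=n\ell$.

Conversely, if $\tau(f_n)=n\ell$ almost surely for all $n$, the limit theorem for $\tau$ forces $\sigma=0$. This proves (a). $\square$

## 5. The four cases are exhaustive

Apart from (F1), the next lemma is the only place where algebraic geometry enters. It replaces [Ur, Lemma 7.3].

**Lemma 4.** *Let $f,g\in\operatorname{Bir}(\mathbb P^2)$, with $f$ loxodromic. If $g$ fixes one endpoint of $f$, then it fixes both.*

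*Proof.* Replacing $f$ by $f^{-1}$ if necessary, suppose that $g$ fixes $f^+$. By (F2), there is an integer $M$ such that $\deg(f^{-n}gf^n)\le M$ for all $n\ge0$. For $k\ge0$ put
$$V_k=\{h\in\operatorname{Bir}(\mathbb P^2):\ \deg(f^{-n}hf^n)\le M\text{ for all }n\ge-k\}=f^{-k}V_0f^k .$$
These sets decrease with $k$ and consist of maps of degree at most $M$.

We claim that the sequence stabilizes. Represent birational maps $h$ of degree at most $M$ by triples of forms of degree $M$, allowing common factors. For fixed $n$, substitution gives a nonzero triple $(F_0,F_1,F_2)$ representing $f^{-n}hf^n$. Its coefficients are polynomials in those of $h$. This map has degree at most $M$ exactly when the equations
$$U_iF_j=U_jF_i\qquad(0\le i<j\le2)$$
have a nonzero solution in forms $U_0,U_1,U_2$ of degree $M$. The equations are linear in $U$, so the condition is the vanishing of certain minors. Thus, among the triples representing birational maps, each $V_k$ is defined by polynomial equations. Hilbert's basis theorem proves the claim.

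So $V_k=V_{k+1}$ for some $k$. Conjugating by powers of $f$ shows that all the $V_k$ are equal. Since $g\in V_0$, we get $\deg(f^{-n}gf^n)\le M$ for all $n\in\mathbb Z$. By (F2) applied to $f^{-1}$, the map $g$ fixes $f^-$. $\square$

Suppose that $\Gamma$ is of neither type (a) nor type (b), and let $f\in\Gamma$ be loxodromic. For every $g\in\Gamma$, the loxodromic element $gfg^{-1}$ shares an endpoint with $f$. By Lemma 4 it fixes both endpoints of $f$, so $\{gf^+,gf^-\}=\{f^+,f^-\}$. Hence $\Gamma$ preserves the axis of $f$ and is of type (c) or (d).

## 6. The elementary cases

### Case (b)

Let $f,h\in\Gamma$ and $m=\min\{D(f),D(h)\}$. Since $\tau$ vanishes on $\Gamma$, applying (4) to $(f,h)$, $(f,f)$ and $(h,h)$ shows that
$$\kappa(f,h),\qquad(f^{-1}|f),\qquad(h^{-1}|h)$$
are all at least $m/2-\delta$. It follows that $(f^{-1}|h)\ge m/2-3\delta$. Indeed, this is immediate if $\kappa(f,h)=(f^{-1}|h)$. Otherwise, apply (3) twice along $f^{-1},f,h^{-1},h$. Therefore
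$$D(fh)\le\max\{D(f),D(h)\}+6\delta.\tag{11}$$
Repeatedly splitting the product in half gives
$$0\le\tau(f_n)\le D(f_n)\le\max_{1\le i\le n}D(g_i)+6\delta\lceil\log_2n\rceil .$$
For each $t>0$, the second moment assumption gives
$$\Pr\Big(\max_{1\le i\le n}D(g_i)>t\sqrt n\Big)\le n\Pr\big(D(g_1)>t\sqrt n\big)\longrightarrow0 .$$
This proves (b). $\square$

### Cases (c) and (d)

Identify the invariant axis isometrically with $\mathbb R$. Each $g\in\Gamma$ acts on it by $t\mapsto\varepsilon(g)t+a(g)$, with $\varepsilon(g)=\pm1$. The origin is moved a distance $|a(g)|$, and $g$ has a fixed point if $\varepsilon(g)=-1$. Hence
$$D(g)=|a(g)|+O(1),\qquad\tau(g)=|a(g)|\,\mathbf 1_{\{\varepsilon(g)=1\}},\qquad a(f_n)=\sum_{j=1}^n\varepsilon(f_{j-1})a(g_j).\tag{12}$$
In particular, $a(g_1)\in L^2$. Whatever origin is chosen, $a(g_1)$ is not almost surely zero, because $\Gamma$ contains a loxodromic element.

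**In case (c)** we have $\varepsilon\equiv1$, so $a(f_n)$ is a sum of i.i.d. variables. Put $\ell=|\mathbb E\,a(g_1)|$ and $\sigma^2=\operatorname{Var}a(g_1)$. If $\ell>0$, the sum has the sign of its mean with probability tending to one, and the classical central limit theorem gives the limit $\sigma Z$ for both sequences. If $\ell=0$, it gives $\sigma|Z|$, with $\sigma>0$.

**In case (d)** we have $\mathbb E\,\varepsilon(g_1)=1-2q<1$. Moving the origin to $t_0$ replaces $a$ by $a+(\varepsilon-1)t_0$, so we may assume that $\mathbb E\,a(g_1)=0$. Put $\sigma=\|a(g_1)\|_2>0$.

Let $\eta$ be an independent uniform sign. The pairs $(\eta\,\varepsilon(f_{j-1}),g_j)$ form a stationary irreducible Markov chain on $\{\pm1\}\times\operatorname{supp}\mu$. Thus the martingale differences $\eta\,\varepsilon(f_{j-1})a(g_j)$ are stationary and ergodic, and (F3) gives
$$|a(f_n)|/\sqrt n\Rightarrow\sigma|Z| .$$
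By (12), this proves the assertion about $D$. If $q=1$, then $\varepsilon(f_n)=(-1)^n$, and the assertion about $\tau$ follows too.

Finally, suppose that $q<1$, and let $\varphi$ be bounded and Lipschitz. For fixed $k$, the difference $a(f_n)-a(f_{n-k})$ is bounded in $L^1$. By independence of the last $k$ steps, as $n\to\infty$,
$$\mathbb E\Big[\varepsilon(f_n)\,\varphi\Big(\frac{|a(f_n)|}{\sqrt n}\Big)\Big]=(1-2q)^k\,\mathbb E\Big[\varepsilon(f_{n-k})\,\varphi\Big(\frac{|a(f_{n-k})|}{\sqrt n}\Big)\Big]+o(1).$$
Since $k$ is arbitrary and $|1-2q|<1$, the left side tends to $0$. Also $\mathbb E\,\varepsilon(f_n)=(1-2q)^n\to0$. By (12),
$$\mathbb E\,\varphi\Big(\frac{\tau(f_n)}{\sqrt n}\Big)=\mathbb E\Big[\frac{1+\varepsilon(f_n)}2\,\varphi\Big(\frac{|a(f_n)|}{\sqrt n}\Big)+\frac{1-\varepsilon(f_n)}2\,\varphi(0)\Big]\longrightarrow\tfrac12\,\mathbb E\,\varphi(\sigma|Z|)+\tfrac12\,\varphi(0).$$
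This proves (d) and completes the proof of the theorem. $\square$

## References

- **[BC]** J. Blanc, S. Cantat, *Dynamical degrees of birational transformations of projective surfaces*, J. Amer. Math. Soc. 29 (2016).
- **[Bi]** P. Billingsley, *The Lindeberg–Lévy theorem for martingales*, Proc. Amer. Math. Soc. 12 (1961).
- **[BQ]** Y. Benoist, J.-F. Quint, *Central limit theorem on hyperbolic groups*, Izv. Math. 80 (2016).
- **[Ca]** S. Cantat, *Sur les groupes de transformations birationnelles des surfaces*, Ann. of Math. 174 (2011).
- **[CDP]** M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.
- **[Ch]** I. Choi, *Central limit theorem and geodesic tracking on hyperbolic spaces and Teichmüller spaces*, arXiv:2106.13017.
- **[CHH]** M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).
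- **[DT]** N.-B. Dang, G. Tiozzo, *A central limit theorem for the degree of a random product of Cremona transformations*, arXiv:2003.12807, version dated February 22, 2021.
- **[EO]** A. Erschler, N. Ozawa, *Finite-dimensional representations constructed from random walks*, arXiv:1609.08585.
- **[FH]** J. Faraut, K. Harzallah, *Distances hilbertiennes invariantes sur un espace homogène*, Ann. Inst. Fourier 24 (1974).
- **[Gor]** M. I. Gordin, *The central limit theorem for stationary processes*, Dokl. Akad. Nauk SSSR 188 (1969).
- **[Gou]** S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunisian J. Math. 4 (2022).
- **[Ho]** C. Horbez, *Central limit theorems for mapping class groups and $\mathrm{Out}(F_N)$*, Geom. Topol. 22 (2018).
- **[MS]** P. Mathieu, A. Sisto, *Deviation inequalities for random walks*, Duke Math. J. 169 (2020).
- **[MT]** J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).
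- **[Ur]** C. Urech, *Subgroups of elliptic elements of the Cremona group*, arXiv:1802.08485 (lemma numbering as cited in [DT]).
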